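\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Capa}{Cap}

\title[Connectivity of branching interlacements]{A first-moment proof of the $\lceil d/4\rceil$ theorem\\ for branching interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Procaccia and Zhang proved that any two points of the branching interlacement in $\Z^d$, $d\ge5$, are joined by at most $\lceil d/4\rceil$ trajectories, and that this is sharp. We give a short proof that treats all dimensions at once. It uses stationarity and first moments, and needs no correlation estimates, stochastic dimension or potential theory of branching random walk. The same proof works for every critical offspring law with finite positive variance.
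\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Branching interlacements were introduced by Angel, R\'ath and Zhu; see \cite{PZ,Zhu}. Fix $d\ge5$. Take an infinite path $v_0,v_1,\dots$, the \emph{spine}. At each $v_j$ root two Galton--Watson trees, the forward and backward \emph{bushes}. The bushes are independent, have offspring law $(2^{-i-1})_{i\ge0}$, and are almost surely finite. Place $v_0$ at $x\in\Z^d$, and let the displacements along the edges be independent and uniform on the $2d$ unit vectors.

The contour of this tree is at $v_0$ at time $0$. As time increases, it walks around the forward bush at $v_0$, steps to $v_1$, walks around the forward bush there, and so on. As time decreases, it does the same with the backward bushes. Let $w(t)\in\Z^d$ be its position at time $t\in\Z$. We call $w$, together with its tree, a \emph{snake} from $x$, and write $P_x$ for its law. This is the double branching random walk of \cite{PZ}.

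For finite $K\subset\Z^d$ let $H_K=\inf\{t\in\Z:w(t)\in K\}$. The measure $\nu$ on trajectories modulo time shift is characterised by
\begin{equation}\label{eq:nu}
 \nu(\,\cdot\,;\ w\text{ meets }K)=\sum_{x\in K}P_x(\,\cdot\,;\ H_K=0)
 \qquad\text{for all finite }K.
\end{equation}
The total mass of \eqref{eq:nu} is denoted by $\Capa(K)$. For $u>0$, let $\omega$ be a Poisson process of intensity $u\nu$, and let $\cI^u$ be the union of the ranges of its trajectories.

A \emph{chain} is a finite sequence of trajectories in which consecutive ranges intersect. Write $x\,\cM_u^j\,y$ if some chain of at most $j$ trajectories of $\omega$ has $x$ on its first member and $y$ on its last.

\begin{theorem}[Procaccia--Zhang \cite{PZ}]\label{thm:main}
Let $d\ge5$, $u>0$ and $k=\lceil d/4\rceil$. Almost surely:
\begin{itemize}
\item[(a)] $x\,\cM_u^k\,y$ for all $x,y\in\cI^u$;
\item[(b)] there are $x,y\in\cI^u$ for which $x\,\cM_u^{k-1}\,y$ fails.
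\end{itemize}
\end{theorem}

\subsection*{Previous proofs}
We know of two. Procaccia and Zhang \cite{PZ} use the theory of stochastic dimension \cite{BKPS}, as Procaccia and Tykesson \cite{PT} did for random interlacements. This requires a sharp estimate for hitting one point, bounds for hitting two and three points, and triviality of the left, right and remote tail $\sigma$-fields.

Vanhaelewyn \cite{V} recently gave a different proof, for offspring laws with a finite third moment and centred steps of finite range. For $d\ge9$ it adapts the capacity-growth argument of R\'ath and Sapozhnikov \cite{RS}, building on Zhu's estimates of hitting probabilities in terms of branching capacity. For $d\le8$ it uses a separate second-moment argument and the Kochen--Stone lemma.

These papers contain further results, on stochastic dimension and on connecting three or more points, which we neither use nor reprove.

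\subsection*{What is new}
We prove Theorem~\ref{thm:main} from just two estimates on the snake: upper bounds on its mean square displacement and on its Green function. No joint moment of its visits to two or more sites is estimated, and no hitting estimate is quoted. Besides the definition of the model, we use only textbook probability. Section~\ref{sec:general}, which is not needed for Theorem~\ref{thm:main}, shows that the same proof lowers the moment assumption in the two-point theorem of \cite{V} to finite variance.

We keep the outline of \cite{RS,V}: at scale $R$, each new generation of trajectories multiplies the capacity by $R^4$, until it reaches $R^{d-4}$. The simplification comes from three observations.
\begin{itemize}
\item Capacity is a sum of expected reciprocal occupation times. So a lower bound on capacity needs only \emph{tightness} of an occupation time.
\item The one delicate contribution to that occupation time is at most the number of intersections of two independent snakes. We may assume that this number is finite, since otherwise any two trajectories meet and (a) holds. Thus the dimensions $d\le8$, including the critical one, need no estimates of their own.
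\item Shifting time turns large capacity into a lower bound on a hitting probability.
\end{itemize}
The first observation is a form of the harmonic mean formula \cite{Ald}. The other two are in the spirit of soft recurrence proofs, which assume transience and then exploit stationarity; see \cite{Co,Sch} for stationary walks and \cite{BC} for the snake.

\section{Elementary properties of the snake}\label{sec:prelim}

Let $B(r)=\{z\in\Z^d:|z|\le r\}$. The scale $R$ is always a positive integer, and constants $C$ depend only on the law of the snake. The position $X_j$ of $v_j$ performs a simple random walk. Let $p_j$ be the law of $X_j-X_0$, and let $\bar p_r=2^{-r}\sum_j\binom rj p_j$ be the lazy version. We use three classical facts \cite{Sp}: bounded harmonic functions on $\Z^d$ are constant; $p_r\le C(r+1)^{-d/2}$; and, by the local limit theorem, for every $\Lambda$ there is $c(\Lambda)>0$ with
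\begin{equation}\label{eq:llt}
 \bar p_{R^2}\ge c(\Lambda)R^{-d}\quad\text{on }B(\Lambda R),\text{ for all large }R.
\end{equation}

Write $\ell_w(z)=\#\{t\in\Z:w(t)=z\}$ and $G(z)=E_0\,\ell_w(z)$. The \emph{past} of $w$ is the set $\{w(t):t<0\}$. Let $\cF_j$ be generated by $X_0,\dots,X_j$ and the bushes at $v_0,\dots,v_{j-1}$, with their displacements. Deleting $v_0,\dots,v_{j-1}$ and their bushes leaves a snake $w^{[j]}$ rooted at $v_j$.

\begin{lemma}\label{lem:basic}
The snake has the following properties.
\begin{itemize}
\item[(M)] Given $\cF_j$, the snake $w^{[j]}$ has law $P_{X_j}$. Its past is contained in the past of $w$, and its range differs from that of $w$ by a finite set.
\item[(S)] For each $t\in\Z$, the path $w(t+\cdot)-w(t)$ has law $P_0$. Equivalently, the measure $\mathbf P=\sum_xP_x$ on paths is invariant under time shifts.
\item[(D)] $E_0|w(t)|^2\le C\sqrt{|t|}$.
\item[(G)] $\sup_yE_0\,G(y+X_{R^2})\le CR^{4-d}$. If $1\le j<d/4$, the convolution power $G^{*j}(z)$ is finite and tends to $0$ as $|z|\to\infty$.
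\end{itemize}
\end{lemma}

\begin{proof}
(M) is immediate from the construction.

Give height $i-j$ to a vertex of generation $i$ in a bush at $v_j$. The geometric law has no memory, so the height $(S_t)_{t\in\Z}$ of the contour is a two-sided simple random walk on $\Z$. The vertices visited at times $s\le t$ are at tree distance $S_s+S_t-2\min_{[s,t]}S$. So the tree and its contour are determined by the increments of $S$, in a way that commutes with time shifts. Given $S$, the displacements are i.i.d.\ and symmetric. This proves (S). It also gives $E_0|w(t)|^2=-2E_0\min_{[0,|t|]}S$, and (D) follows from Doob's inequality.

The number $Z_r$ of vertices at distance $r$ from $v_0$ has mean $2r+1$. The contour visits each vertex as often as its degree, so it spends at most $Z_r+Z_{r+1}$ units of time at distance $r$. Hence $G\le4\sum_{r\ge0}(r+1)p_r$. Since $p_r*p_s=p_{r+s}$, and $p_r(z)=0$ for $r<|z|$, we get
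\[
 E_0\,G(y+X_{R^2})\le C\sum_{r\ge R^2}(r+1)^{1-d/2},
 \qquad
 G^{*j}(z)\le C\sum_{r\ge|z|}(r+1)^{2j-1-d/2}.
\]
This proves (G).
\end{proof}

In particular, every site is visited finitely often. If $F\ge0$ is invariant under time shifts, then \eqref{eq:nu} and (S) give
\begin{equation}\label{eq:palm}
\begin{split}
 \int\ell_w(z)F\,d\nu
 &=\sum_{t\ge0}\mathbf P\big[F;\ H_{\{z\}}=0,\ w(t)=z\big]\\
 &=\sum_{t\ge0}\mathbf P\big[F;\ H_{\{z\}}=-t,\ w(0)=z\big]=E_zF.
\end{split}
\end{equation}
Let $z_1,\dots,z_N$ be a list of sites, with repetitions allowed, and put $Y(w)=\sum_i\ell_w(z_i)$. Take $F=\mathbf 1_{\{Y>0\}}/Y$ and $z=z_i$ in \eqref{eq:palm}, and sum over $i$. The result is
\begin{equation}\label{eq:cap}
 \Capa(\{z_1,\dots,z_N\})=\sum_{i=1}^NE_{z_i}[1/Y].
\end{equation}

\section{Three lemmas}\label{sec:lemmas}

For two independent snakes $w,w'$, let $J=J(w,w')=\sum_z\ell_w(z)\ell_{w'}(z)$.

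\begin{lemma}[Dichotomy]\label{lem:01}
Either $J=\infty$ almost surely for all starting points, or $J<\infty$ almost surely for all starting points.
\end{lemma}

\begin{proof}
The event $\{J=\infty\}$ says that the two ranges have infinite intersection. It is unchanged if $w$ is replaced by $w^{[j]}$, and likewise for $w'$. By (M), $f(x,y)=(P_x\otimes P_y)(J=\infty)$ is harmonic in each variable, hence constant. By (M) again, this constant is also the conditional probability of $\{J=\infty\}$ given $\cF_j\otimes\cF_j$, for every $j$. By L\'evy's zero--one law it is $0$ or $1$.
\end{proof}

We shall not need to know which alternative holds. For $\lambda\ge1$, call a set $A\subset\Z^d$ \emph{$(N,R,\lambda)$-rich} if it has a subset $K$ with
\[
 K\subset B(\lambda R),\qquad |K|\le N,\qquad \Capa(K)\ge N/\lambda .
\]
Write $P_\rho$ for the law of a snake whose starting point has law $\rho$.

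\begin{lemma}[Growth]\label{lem:growth}
Assume that $J<\infty$ almost surely. For all $\lambda\ge1$ and $\varepsilon>0$ there is $\lambda'$ with the following property. Let $m,n,R$ be positive integers with $n\le R^4$ and $mn\le R^{d-4}$. Let $w_1,\dots,w_m$ be independent with law $P_\rho(\,\cdot\mid\mathcal E)$, where $\rho$ is supported in $B(\lambda R)$ and $P_\rho(\mathcal E)\ge1/\lambda$. Then the union of their ranges is $(mn,R,\lambda')$-rich with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Put $\hat w_i=w_i^{[R^2]}$ and consider the list of $mn$ sites
\[
 z_{i,s}=\hat w_i(-s),\qquad 1\le i\le m,\quad 1\le s\le n .
\]
By (M), they lie in the union of the ranges. Fix $(i,s)$ and start a fresh snake $w'$ from $z_{i,s}$. Its occupation time of the list is $Y_1+Y_2$, where
\[
 Y_1=\sum_{s'\le n}\ell_{w'}(z_{i,s'}),\qquad
 Y_2=\sum_{i'\ne i}\sum_{s'\le n}\ell_{w'}(z_{i',s'}).
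\]
Let $L\ge1$. We make three estimates. Each uses the fact that conditioning one snake on $\mathcal E$ increases nonnegative expectations by a factor of at most $\lambda$.

\smallskip
(i) Without the conditioning, $\EE|z_{i,s}-w_i(0)|^2\le CR^2$ by (M) and (D), as $s\le R^4$. Hence
$\PP(|z_{i,s}|>(\lambda+L)R)\le C\lambda/L^2$.

\smallskip
(ii) We have $Y_1\le J(\hat w_i,w')$. Without the conditioning, the paths $\hat w_i(-s+\cdot)-z_{i,s}$ and $w'-z_{i,s}$ are independent with law $P_0$, by (M) and (S). Hence
$\PP(Y_1>L)\le\lambda\,(P_0\otimes P_0)(J>L)$.

\smallskip
(iii) For $i'\ne i$, the site $z_{i',s'}$ is independent of $z_{i,s}$. Without the conditioning, it is the sum of a variable of law $p_{R^2}$ and an independent variable, by (M). So (G) gives
\[
 \EE\,\ell_{w'}(z_{i',s'})=\EE\,G(z_{i',s'}-z_{i,s})\le C\lambda R^{4-d}.
\]
There are at most $mn\le R^{d-4}$ such terms, so $\PP(Y_2>L)\le C\lambda/L$.

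\smallskip
Let $q_{i,s}$ be the conditional probability, given the list, that $|z_{i,s}|>(\lambda+L)R$ or $Y_1+Y_2>2L$. By (i)--(iii) we can choose $L=L(\lambda,\varepsilon)$ so that $\EE q_{i,s}\le\varepsilon/2$ for all $(i,s)$. By Markov's inequality, $\sum q_{i,s}\le mn/2$ with probability at least $1-\varepsilon$. On this event, discard the listed sites outside $B((\lambda+L)R)$, and let $K$ be the set of those that remain. The discarded sites have $q_{i,s}=1$, and discarding them only decreases occupation times. So \eqref{eq:cap} gives
\[
 \Capa(K)\ge\sum_{i,s}\frac{1-q_{i,s}}{2L}\ge\frac{mn}{4L}.
\]
Take $\lambda'=\lambda+4L$.
\end{proof}

\begin{lemma}[Hitting]\label{lem:hit}
Let $A\subset\Z^d$ and $\lambda\ge1$ be fixed. If $A$ is $(R^{d-4},R,\lambda)$-rich for infinitely many $R$, then a snake from any point meets $A$ almost surely.
\end{lemma}

\begin{proof}
Let $h(x)$ be the $P_x$-probability that the past meets $A$. Take one of the given scales $R$ and a corresponding set $K\subset A$, and put $B=B((\lambda+L)R)$. For $1\le t\le R^4$, (S) and (D) give
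\[
 \sum_{z\in B}P_z(H_K=-t)=\sum_{x\in K}P_x\big(H_K=0,\ w(t)\in B\big)
 \ge\Capa(K)-\frac{C|K|}{L^2}\ge\frac{R^{d-4}}{2\lambda},
\]
once $L=L(\lambda)$ is large enough. Summing over $t$ yields $\sum_{z\in B}h(z)\ge R^d/(2\lambda)$.

By (M), $h(x)\ge\sum_zp_j(z-x)h(z)$ for every $j$, and so the same holds with $\bar p_{R^2}$ in place of $p_j$. For any $x$ we may take $R\ge|x|$ as large as we like. Then \eqref{eq:llt} gives
\[
 h(x)\ge\delta:=c(\lambda+L+1)/(2\lambda)>0,
\]
and $\delta$ does not depend on $x$.

Let $U_j\in\cF_j$ be the event that the part of the past carried by $v_0,\dots,v_{j-1}$ and their bushes misses $A$. By (M), $1-h(x)\le(1-\delta)P_x(U_j)$. As $j\to\infty$, $P_x(U_j)$ decreases to $1-h(x)$. Hence $h(x)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use the Mecke formula \cite[Chapter 4]{LP}: for measurable $F\ge0$,
\begin{equation}\label{eq:mecke}
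 \EE\sum_{\substack{w_1,\dots,w_j\in\omega\\ \text{distinct}}}F(w_1,\dots,w_j,\omega)
 =u^j\int\EE\,F\Big(w_1,\dots,w_j,\ \omega+\sum_i\delta_{w_i}\Big)\,d\nu^{\otimes j}.
\end{equation}

\subsection*{Part (a)}
Let $\gamma,\gamma'$ be snakes from arbitrary sites $x,y$, independent of each other and of $\omega$. It suffices to prove:
\begin{itemize}
\item[$(*)$] almost surely, $\gamma$ and $\gamma'$ are the ends of a chain with at most $k-2$ other members, all of them in $\omega$.
\end{itemize}
Indeed, $\nu\le\sum_xP_x$ on shift-invariant events, by \eqref{eq:nu}. So $(*)$ and \eqref{eq:mecke} with $j=2$ show that the expected number of pairs in $\omega$ that are not the ends of a chain of at most $k$ trajectories is zero. This gives (a).

If $J=\infty$ almost surely, then $\gamma$ meets $\gamma'$ and $(*)$ holds. By Lemma~\ref{lem:01} we may therefore assume that $J<\infty$ almost surely. Since $(*)$ is monotone in $\omega$, we may also assume that $u\le1$.

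Split $\omega$ into independent Poisson processes $\omega_1,\dots,\omega_k$ of intensity $u'\nu$, where $u'=u/k$. Let $A_1$ be the range of $\gamma$, and let $A_{j+1}$ be the union of the ranges of those trajectories of $\omega_j$ that meet $A_j$. It is enough to show that $\gamma'$ meets $A_{k-1}$. Put $N_j=R^{d-4(k-j)}$, so that
\[
 R\le N_1\le R^4,\qquad N_{j+1}=R^4N_j,\qquad N_{k-1}=R^{d-4}.
\]

\smallskip\noindent
\textbf{Claim.} \emph{For $1\le j\le k-1$ and $\varepsilon>0$ there is $\lambda$ such that, for all large $R$, the set $A_j$ is $(N_j,R,\lambda)$-rich with probability at least $1-\varepsilon$.}
\smallskip

For $j=1$ this is Lemma~\ref{lem:growth} with $m=1$, $n=N_1$, $\rho=\delta_x$ and no conditioning.

Suppose that the claim holds for some $j\le k-2$, and take $\lambda$ corresponding to $\varepsilon$. Condition on an $(N_j,R,\lambda)$-rich $A_j$, and let $K$ be the first subset witnessing this, in a fixed enumeration of the finite sets. The process $\omega_j$ is independent of $A_j$. By \eqref{eq:nu}, its trajectories that meet $K$ can be sampled as the first $M$ terms of an i.i.d.\ sequence of law $P_\rho(\,\cdot\mid H_K=0)$, where $\rho$ is uniform on $K$ and $M$ is an independent Poisson variable. Here
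\[
 P_\rho(H_K=0)=\frac{\Capa(K)}{|K|}\ge\frac1\lambda,
 \qquad \EE M=u'\Capa(K)\ge\frac{u'N_j}{\lambda}.
\]
Let $m=\lceil u'N_j/(2\lambda)\rceil\le N_j$. For large $R$ we have $M\ge m$ with probability at least $1-\varepsilon$, uniformly in $K$. Apply Lemma~\ref{lem:growth} with $n=R^4$ to the first $m$ terms of the sequence. This is allowed because
\[
 \frac{u'}{2\lambda}N_{j+1}\le mn\le N_{j+1}\le R^{d-4}.
\]
The same inequalities show that an $(mn,R,\lambda')$-rich set is $(N_{j+1},R,2\lambda\lambda'/u')$-rich. So $A_{j+1}$ has the latter property with probability at least $1-3\varepsilon$. As $\varepsilon$ is arbitrary, the claim follows by induction.

By the claim and Fatou's lemma, with probability at least $1-\varepsilon$ the set $A_{k-1}$ is $(R^{d-4},R,\lambda)$-rich for infinitely many $R$. On this event the independent snake $\gamma'$ meets it almost surely, by Lemma~\ref{lem:hit}. Letting $\varepsilon\to0$ proves $(*)$. \qed

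\subsection*{Part (b)}
This is the usual count of chains, as in \cite{RS,V}. By \eqref{eq:palm},
\[
 \nu(w\text{ visits }z\text{ and }z')\le\int\ell_w(z)\ell_w(z')\,d\nu=G(z'-z).
\]
A shortest chain from $x$ to $y$ consists of distinct trajectories. Sum over the sites where consecutive members meet, and use \eqref{eq:mecke}. Since $k-1<d/4$, (G) gives
\begin{equation}\label{eq:far}
 \PP(x\,\cM_u^{k-1}\,y)\le\sum_{j=1}^{k-1}u^jG^{*j}(y-x)\longrightarrow0
 \qquad\text{as }|y-x|\to\infty.
\end{equation}

Let $K$ consist of $N$ sites so far apart that $G(y-x)\le1/N$ for distinct $x,y\in K$. By \eqref{eq:cap} and Jensen's inequality, $\Capa(K)\ge N/(G(0)+1)$. Each translate of $K$ is missed by $\cI^u$ with probability $e^{-u\Capa(K)}$. Hence, for every $z\in\Z^d$,
\[
 \PP(\text{(b) fails})\le2e^{-uN/(G(0)+1)}+\sum_{x\in K}\ \sum_{y\in K+z}\PP(x\,\cM_u^{k-1}\,y).
\]
Let $|z|\to\infty$, using \eqref{eq:far}, and then let $N\to\infty$. \qed

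\section{Other offspring and step laws}\label{sec:general}

Let $\mu$ be an offspring law with mean $1$ and variance $\sigma^2\in(0,\infty)$. Let $\theta$ be a centred law on $\Z^d$ whose support is finite and generates $\Z^d$. Zhu \cite[Section 2]{Zhu} defines the following snake.

The root $v_0$ has a $\mu$-distributed number of forward children and no backward ones. Each $v_j$ with $j\ge1$ independently has $a$ backward and $b$ forward children off the spine with probability $\mu(a+b+1)$. All these children start independent $\mu$-Galton--Watson trees. The edges, oriented away from the infinite end of the spine, carry independent displacements of law $\theta$. The path $w$ lists the position of each vertex once, in depth-first order from infinity. Negative times cover $v_1,v_2,\dots$ and the backward trees, and nonnegative times cover $v_0$ and the forward trees. The interlacement is again defined by \eqref{eq:nu}.

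\begin{theorem}
Theorem~\ref{thm:main} holds for this model.
\end{theorem}

\begin{proof}
The three classical facts of Section~\ref{sec:prelim} hold for the spine walk \cite{Sp}. Beyond these, we used the law of the snake only through Lemma~\ref{lem:basic}, so it suffices to check that lemma.

(S) is the shift invariance on which the construction of $\nu$ rests \cite[Section 2.3]{Zhu}.

(M) holds if, in forming $w^{[j]}$ for $j\ge1$, we also replace the bushes at $v_j$ by one fresh forward $\mu$-Galton--Watson tree, with fresh displacements. This tree is finite and contributes nothing to the past of $w^{[j]}$.

(G) The bushes at $v_a$ have on average at most $1+\sigma^2$ vertices of generation $b$. So $G\le C\sum_{a,b\ge0}p_a*\theta^{*b}$, where $\theta^{*b}(z)=p_b(-z)$. The kernel $p_a*\theta^{*b}$ is at most $C(a+b+1)^{-d/2}$ and vanishes outside $B(C(a+b))$. Grouping terms by $r=a+b$ gives the same two sums as in the proof of Lemma~\ref{lem:basic}, the second now over $r\ge|z|/C$.

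(D) By (S) we may take $t>0$. It suffices to show that the vertex listed at time $t$ is at mean distance at most $C\sqrt t$ from $v_0$. Nonnegative times explore a sequence of independent $\mu$-Galton--Watson trees, the first rooted at $v_0$. Let $S$ be the \L ukasiewicz walk of this forest, which is centred and has finite variance. By \cite[Section 1]{LG}, vertex $t$ has height $\#\{0\le s<t:S_s=\min_{[s,t]}S\}$ in its own tree, and $-\min_{[0,t]}S$ trees precede that tree. The height has mean
\[
 \sum_{r=1}^t\PP(S_1,\dots,S_r\ge0)\le C\sum_{r=1}^tr^{-1/2}\le C\sqrt t,
\]
by the classical bound for staying nonnegative \cite[Section XII.7]{F}. The number of preceding trees has mean at most $C\sqrt t$ by Doob's inequality. Finally, each $v_j$ with $j\ge1$ has a forward child with the same positive probability, independently of the others and of $S$. So the spine vertex that carries vertex $t$ also has mean index at most $C\sqrt t$.
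\end{proof}

\end{document}
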